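\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Non-polynomial interactions and the untruncated renormalization group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine along which local directions a solution of the full Polchinski equation can leave the Gaussian fixed point. No truncation or expansion is made. For any number of scalar fields in $d\ge3$ dimensions, we prove that if the Wilsonian action is bounded below at one scale, the direction is a Wick polynomial and its eigenvalue is quantised. This excludes the Halpern--Huang potentials and all other non-polynomial directions, with or without derivatives. In four dimensions, if the second functional derivative also converges, an $O(N)$-invariant trajectory of this kind that leaves along a relevant direction is exactly free. Some lower bound is necessary: for eigenvalues $\lambda>(d+2)/2$ we construct real solutions, defined for all smooth fields and all scales, that leave along the negative of a Halpern--Huang potential.
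\end{abstract}

\tableofcontents

\section{Introduction}

In the Wilsonian RG (renormalization group) a continuum limit is a trajectory that emerges from a fixed point \cite{Wilson,Polchinski}. The directions along which it can emerge are the renormalised couplings of the theory. They are usually found by linearising the flow, so one needs to know which solutions of the linearised equation are tangent to solutions of the full one.

This is delicate even at the Gaussian fixed point of scalar field theory. Halpern and Huang observed that the linearised flow has non-polynomial eigen-potentials with a continuum of positive eigenvalues \cite{HH} (see also \cite{Periwal,Gies}). Morris pointed out that linearisation fails for these at large field \cite{Morris}. Bridle and Morris \cite{BM} gave the most complete analysis, and it remains the standard reference on the question \cite{SZ}. Working in the LPA (local potential approximation), they showed that a flow which equals a Halpern--Huang potential at some finite scale does not fall into the fixed point in the ultraviolet.

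Two matters were left open. First, a renormalised trajectory need not equal its tangent at any finite scale. It need only approach it, at bounded field, as the scale goes to infinity, and it may look quite different at large field. Second, the extension of ref.~\cite{BM} to the exact equations rests on the expectation that large fields evolve by mean field theory, and this was not proved.

Other results do not settle these matters. Eigen-operators of the exact equation have been classified using quasi-locality, but at the linearised level \cite{Rosten}. Felder's rigorous analysis concerns fixed points of the LPA \cite{Felder}. The triviality theorem of ref.~\cite{ADC} concerns a class of one-component lattice models. In the other direction, Kopper has constructed asymptotically free solutions with non-polynomial boundary conditions, first for the mean field flow equations \cite{Kopper1} and recently for the full hierarchy of $n$-point functions \cite{Kopper2}. In the latter case it is not known whether there is a corresponding action that is bounded below.

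Here we treat both matters for the full flow equation. We prove three statements, given precisely in sec.~\ref{sec:def}. The first is that a trajectory which is bounded below at one scale can only have a polynomial tangent. The second is that in four dimensions a relevant tangent then forces the whole trajectory to be free. The third is that without the lower bound some Halpern--Huang directions do occur. They therefore cannot be excluded by the flow equation alone.

In outline, we avoid solving for the large field behaviour. The first functional derivative of the action, which we call the force, is a martingale as the cutoff is raised. The force at a large field is thus an average of the force at the first higher scale where the field has become small in cutoff units. Waiting for $j$ doublings of the cutoff costs a factor $2^{j(d+2)/2}$. The lower bound on the action implies that the field exceeds $R$ for that long with probability $O(\e^{-cR^2j})$. For large $R$ the probability wins, so small fields control all fields. Square integrability of the tangent is then a consequence of the non-linear flow, and quantisation follows.

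The martingale property and the associated stochastic description of the Polchinski equation are known \cite{BBD,BCG}, as is the use of the latter to couple an interacting field to a free one \cite{BH,BGH}. We derive the versions needed under our hypotheses. The stopping argument and its consequences are, as far as we know, new. Sec.~\ref{sec:conc} collects the results and their limitations.

\section{Initial considerations}

\subsection{The exact flow and its linearisation}

Let $d\ge3$ and $N\ge1$. Fields are smooth maps $\Phi:\T\to\mathbb{R}^N$, where $\T$ is a $d$-torus of any fixed side $L$. We also regard them as periodic functions on $\mathbb{R}^d$, and write $(f,\Phi)=\int_\T f\cdot\Phi$. In units of an arbitrary reference scale, the cutoff at RG time $t$ is $\Lambda=\Lambda_t=\e^{-t}$. The ultraviolet limit is $t\to-\infty$, where the volume in cutoff units becomes infinite. We set
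\be
d_\phi=\frac{d-2}{2}\,,\qquad d_J=\frac{d+2}{2}\,.
\ee
The letter $c$ denotes positive constants that may change from line to line but do not depend on RG time.

Let $k=-C'_{UV}$ be minus the derivative of the ultraviolet cutoff profile. We take $k\ge0$ smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives, with $k(0)>0$ and $\int_0^\infty k=1$. An example is $k(v)=\e^{-v}$. Allowing a mass $m\ge0$ in the propagator, define
\be
\dot C_t(p)=\frac{2}{\Lambda^2}\,k\Big(\frac{p^2+m^2}{\Lambda^2}\Big)\,,\qquad
C_{s,t}=\int_s^t\dot C_u\,du\,,\qquad D_t=C_{-\infty,t}\,.
\ee
We use the same symbols for the operators and their position space kernels. For $t\le0$ and $1\le q\le\infty$,
\be\label{kernels}
\frac{c^{-1}}{p^2+\Lambda^2}\le D_t(p)\le\frac{c}{p^2+\Lambda^2}\,,\qquad
\|\partial^\beta\dot C_t\|_{L^q(\T)}\le c\,\Lambda^{|\beta|-2+d(1-1/q)}\,.
\ee
The first bound uses $k(0)>0$. The second holds because the kernel is the periodisation of a rescaled Schwartz function.

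The \emph{free process} is the centred Gaussian process $\zeta_{t,0}$, $t\le0$, with independent increments $\zeta_{s,t}=\zeta_{s,0}-\zeta_{t,0}$ of covariance $\delta^{ab}C_{s,t}$. We write $\E$ for its expectation. A \emph{trajectory} is a family of real, translation invariant functionals $S_t[\Phi]$, $t\le0$, such that
\be\label{flow}
\e^{-S_t[\Phi]}=\E\,\e^{-S_s[\Phi+\zeta_{s,t}]}\qquad(s<t)\,.
\ee
We require that $S_t$ and the force $J_t(x;\Phi)=\delta S_t/\delta\Phi(x)$ are jointly continuous in their arguments, with the $C^\infty$ topology on fields. Eqn.~\eqref{flow} is the integrated form of Polchinski's equation \cite{Polchinski},
\be\label{pol}
\partial_tS_t=\frac12\,{\rm tr}\Big(\dot C_t\,\frac{\delta^2S_t}{\delta\Phi\,\delta\Phi}\Big)-\frac12\,(J_t,\dot C_tJ_t)\,.
\ee

To recover the eigen-potentials, drop the last term, take $m=0$ and $L=\infty$, and substitute $S_t=\e^{\lambda t}\Lambda^d\int w(z)$, where
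\be\label{scaled}
z=\frac{\varphi^2}{2a}\,,\qquad\varphi=\Lambda^{-d_\phi}\Phi\,,\qquad a=\lim_{t\to-\infty}\Lambda^{-2d_\phi}\,C_{t,0}(x=0)>0\,.
\ee
This gives Kummer's equation $2zw''+(N-2z)w'=\sigma w$, whose regular solution is
\be\label{kummer}
w^\lambda=\pm\,{\rm M}\Big(\frac\sigma2,\frac N2,z\Big)\,,\qquad\sigma=\frac{\lambda-d}{d_\phi}\,.
\ee
As in ref.~\cite{BM}, the sign is chosen to make $w^\lambda$ positive at large $z$. For $\lambda=d-2nd_\phi$, $n=0,1,\dots$, it is a Laguerre polynomial. For the remaining $\lambda>0$ it is a Halpern--Huang potential, and grows like $\e^z$ times a power.

\subsection{Trajectories that emanate from the fixed point}\label{sec:def}

We call a trajectory \emph{stable} if there is a constant $B\ge0$ such that
\be\label{stable}
S_0[\Phi]\ge-B\big(1+\|\Phi\|_{H^1}^2\big)\,,\qquad\|\Phi\|_{H^1}^2=\int_\T\big(\Phi^2+(\partial\Phi)^2\big)\,,
\ee
for all $\Phi$. This is a condition at one arbitrary scale, and it is weaker than being bounded below. It covers the initial conditions of ref.~\cite{BM}. There the Legendre effective action is bounded below at $t=0$, and the Wilsonian action exceeds it by a positive quadratic form.

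A trajectory defines correlation functions. Fix a smooth background $h$, which is zero unless stated otherwise. Put $\Phi_t=h+\zeta_{t,0}$, and let $\cF_t$ be generated by $\{\Phi_u:t\le u\le0\}$. For an $\cF_t$-measurable observable $O$ set
\be\label{measure}
\av{O}=\E\big[O\,\e^{S_0[h]-S_t[\Phi_t]}\big]\,.
\ee
By \eqref{flow} this is normalised and does not change if $t$ is lowered. We write $P$ for the corresponding probability and $\|O\|_q=\av{|O|^q}^{1/q}$. All martingales below run in the direction of decreasing $t$.

Next we need to say when a field is small near a point. Fix any integer $r\ge0$ and define the norm
\be\label{size}
\cR_t(\Phi)=\max_{|\beta|\le r}\ \sup_{x\in\mathbb{R}^d}\ \frac{\Lambda^{-d_\phi-|\beta|}\,|\partial^\beta\Phi(x)|}{\sqrt{\ln(\e+\Lambda|x|)}}\,.
\ee
The denominator allows the growth at large distance that a typical free field has. The scaled jet and the scaled force at the origin, and the size of the force on small fields, are
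\be
\begin{gathered}
\xi_t[\Phi]=\big(\Lambda^{-d_\phi-|\beta|}\partial^\beta\Phi(0)\big)_{|\beta|\le r}\,,\qquad
F_t[\Phi]=\Lambda^{-d_J}J_t(0;\Phi)\,,\\
\delta_R(t)=\sup\big\{|F_t[\Phi]|:\cR_t(\Phi)\le R\big\}\,.
\end{gathered}
\ee

Let $W\not\equiv0$ be a continuous $\mathbb{R}^N$-valued function of the jet, with no restriction on its growth. Let $g(t)>0$ be non-decreasing with $g(-\infty)=0$, and define the remainder
\be
\mathcal{E}_t[\Phi]=F_t[\Phi]/g(t)-W(\xi_t[\Phi])\,.
\ee
We say that the trajectory \emph{emanates from the Gaussian fixed point along $W$}, with coupling $g$, if as $t\to-\infty$
\begin{itemize}
\item[(E1)] $\delta_R(t)=O(g(t))$ for each fixed $R$;
\item[(E2)] $\mathcal{E}_t[\Phi_t]\to0$ in probability.
\end{itemize}
A Halpern--Huang trajectory would have $g=\e^{\lambda t}$ and $W\propto\partial w^\lambda/\partial\varphi$. No uniformity in $R$ is required, so nothing is assumed about the fields for which linearisation fails. Condition (E1) does express locality: the force at a point is small whenever the field is small near that point in the sense of \eqref{size}.

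For a stable trajectory, both conditions hold if $\mathcal{E}_t\to0$ uniformly on each ball $\cR_t\le R$. (For (E2), use \eqref{rare} below with $n=1$.) In one place we need this for one more functional derivative:
\begin{itemize}
\item[(E3)] on each ball $\cR_t\le R$, both $\sup|\mathcal{E}_t|$ and the Lipschitz constant of $\mathcal{E}_t$ with respect to $\cR_t$ tend to zero.
\end{itemize}
For example, Gaussian integration shows that whenever $1+MD_0>0$,
\be\label{free}
S_t[\Phi]=\frac12\Big(\Phi,\frac{M}{1+MD_t}\,\Phi\Big)+{\rm const}(t)
\ee
is a stable trajectory. It is the free field of squared mass $m^2+M$. For $M\ne0$ it satisfies (E3) with $g=\e^{2t}$ and $W=M\varphi$, because $D_t$ has operator norm $O(\Lambda^{-2})$ with respect to $\cR_t$.

Finally, let $\gamma$ be the law of the jet of the Gaussian field on $\mathbb{R}^d$ with propagator $C_{UV}(p^2)/p^2$. It is non-degenerate, since the propagator is positive on an open set. Wick ordering is taken with respect to $\gamma$. The dimension of a monomial is the sum of $d_\phi+|\beta|$ over its factors $\partial^\beta\varphi^a$. We will prove the following.

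\medskip\noindent{\bf Statement I.} \emph{If a stable trajectory emanates from the Gaussian fixed point along $W$, then $W$ is a finite linear combination of Wick monomials of a single dimension $\Delta\le d_J$. Moreover $g(t-s)/g(t)\to\e^{-\lambda s}$ as $t\to-\infty$ for every $s>0$, where $\lambda=d_J-\Delta$.}

\medskip\noindent{\bf Statement II.} \emph{Let $d=4$. Suppose that a stable trajectory is invariant under $O(N)$ and under $x\mapsto-x$, and satisfies {\rm(E3)} with $g(t)=O(\e^{\lambda_0t})$ for some $\lambda_0>0$. Then it is the free trajectory \eqref{free} for some $M$.}

\medskip\noindent{\bf Statement III.} \emph{For every $\lambda>d_J$ with $\lambda\ne d$ there is an $O(N)$-invariant trajectory that emanates along a positive multiple of $-\partial w^\lambda/\partial\varphi$, with $g=\e^{\lambda t}$. It extends to all real $t$, and $\mathcal{E}_t\to0$ uniformly on $\sup_x|\varphi(x)|\le R$ for every $R$.}

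\section{Consequences of stability}\label{sec:stab}

In this section the trajectory is stable and the background $h$ is arbitrary. Constants depend on $h$ only through $S_0[h]$ and the suprema of $h$ and its derivatives. By translation invariance, bounds proved at the origin therefore hold uniformly at all points.

\subsection{Gaussian bounds}

Let $Y$ be a finite sum of smeared fields $(f_i,\zeta_{t_i,0})$, with free variance $v=\E Y^2$. Take $t\le\min_it_i$ and put $\eta(x)=\E[Y\zeta_{t,0}(x)]$. Weighting the free process by $\e^{Y-v/2}$ shifts $\zeta_{t,0}$ by $\eta$. Thus \eqref{measure} and \eqref{flow} give
\be\label{laplace}
\av{\e^Y}=\exp\big(v/2+S_0[h]-S_0[h+\eta]\big)\,.
\ee
For every test function $f$, the Cauchy--Schwarz inequality and \eqref{kernels} give
\[
(f,\eta)^2\le v\,(f,D_0f)\le c\,v\,\|f\|_{H^{-1}}^2\,.
\]
Hence $\|\eta\|_{H^1}^2\le cv$. By \eqref{stable} there are constants $A$ and $\kappa$, independent of $Y$, such that
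\be\label{dom}
\av{\e^Y}\le A\,\e^{\kappa v/2}\,.
\ee
Stability at one scale thus gives, jointly at all scales, a bound of the type known as Gaussian domination \cite{FSS}.

Write $t_j=t-j\ln2$ and $\Lambda_j=2^j\Lambda$. Scaled free fields at well separated scales are nearly independent, so \eqref{dom} makes it unlikely that the field stays large over many doublings. In appendix \ref{app} we deduce that there are $R_0,c_0>0$ such that, for all $R\ge R_0$, $t\le0$ and $n\ge0$,
\be\label{rare}
P\big(\cR_{t_j}(\Phi_{t_j})>R\ \hbox{ for all }\ 0\le j<n\big)\le A\,\e^{-c_0R^2n}\,.
\ee

\subsection{The force as a martingale}

Let $f$ be smooth and write $J_t(f)=(f,J_t(\cdot\,;\Phi_t))$. By \eqref{flow} and \eqref{measure},
\be
Z_t^\theta=\exp\big(S_t[\Phi_t]-S_t[\Phi_t+\theta f]\big)
\ee
is a martingale under $P$ for each real $\theta$. To differentiate at $\theta=0$ we need a bound on it. For smooth $u$, let $Y=(u,\zeta_{s,t})$ and $v=\E Y^2$. The Gaussian shift gives
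\be\label{shift}
\exp\big(S_t[\Phi_t]-S_t[\Phi_t+\theta C_{s,t}u]\big)=\av{\e^{\theta Y-\theta^2v/2}\,|\,\cF_t}\,.
\ee
For $\theta^2v\le1$ and finite $q$, \eqref{dom} implies
\be
\|\e^{\theta Y-\theta^2v/2}-1\|_q\le\big\|(|\theta Y|+\theta^2v/2)\,\e^{|\theta Y|}\big\|_q\le c_q|\theta|\sqrt v\,.
\ee
Now take $u=D_t^{-1}f$. Then $v\le(f,D_t^{-1}f)$, and $C_{s,t}u\to f$ in $C^\infty$ as $s\to-\infty$. Conditional expectation is a contraction in $L^q$, so Fatou's lemma gives $\|Z_t^\theta-1\|_q\le c_q|\theta|(f,D_t^{-1}f)^{1/2}$ for small $\theta$.

The martingales $(1-Z_t^\theta)/\theta$ converge pointwise to $J_t(f)$ as $\theta\to0$. By the last bound they also converge in $L^1$. Using \eqref{kernels}, we conclude that \emph{$J_t(f)$ is a martingale, and}
\be\label{apriori}
\|J_t(f)\|_q\le c_q\Big(\int_\T\big[(\partial f)^2+\Lambda^2f^2\big]\Big)^{1/2}\,.
\ee

This gives a comparison with the free process. Define $G_t$ by
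\be\label{coupling}
\Phi_t=G_t+X_t\,,\qquad X_t=h-\int_t^0\dot C_u\,J_u(\cdot\,;\Phi_u)\,du\,.
\ee
Differentiating \eqref{shift} at $\theta=0$ gives $\av{(f,\Phi_s-\Phi_t)\,|\,\cF_t}=-J_t(C_{s,t}f)$. By the martingale property, $(f,X_s-X_t)$ has the same conditional expectation. So the Fourier modes of $G_t$ are continuous martingales. Their quadratic covariations are those of the free process, because $X_t$ has finite variation and $P$ is equivalent to the free measure on each $\cF_s$. By L\'evy's theorem, a continuous vector martingale that starts at zero and has deterministic covariation is Gaussian with independent increments \cite{RY}. Thus \emph{under $P$, the process $G_t$ has the law of the free process.}

\subsection{Small fields control large fields}

Fix $1\le q<\infty$, $t\le0$ and a large integer $n$. Let $f$ be a smooth non-negative function of unit integral times a coordinate vector of $\mathbb{R}^N$. We obtain it by rescaling a fixed function so that its support lies in $|x|\le1/\Lambda_n$. Then \eqref{apriori} gives
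\be\label{last}
\|J_{t_n}(f)\|_{2q}\le c\,\Lambda_n^{d_J}\,.
\ee

Let $\tau$ be the first $j\ge0$ with $\cR_{t_j}(\Phi_{t_j})\le R/2$. A translation by at most $1/\Lambda_j$ increases $\cR_{t_j}$ by at most a factor of two. On the event $\tau=j<n$ we therefore have
\be
|J_{t_j}(f)|\le\Lambda_j^{d_J}\,\delta_R(t_j)\,.
\ee
By optional stopping, $J_t(f)$ is the conditional expectation of the martingale at step $\min(\tau,n)$. Splitting according to the value of this step, and using H\"older's inequality and \eqref{last} for the last term,
\be\label{stopped}
\Lambda^{-d_J}\|J_t(f)\|_q\le\sum_{j=0}^{n-1}2^{jd_J}P(\tau\ge j)^{1/q}\,\delta_R(t_j)+c\,2^{nd_J}P(\tau\ge n)^{1/(2q)}\,.
\ee
Choose $R\ge2R_0$ so large that $2^{d_J}\e^{-c_0R^2/(8q)}\le1/2$, and apply \eqref{rare}. As $n\to\infty$ the last term vanishes, while $J_t(f)$ tends pointwise to a component of $J_t(0;\Phi_t)$. By Fatou's lemma, \emph{for every finite $q$ there are $R$ and $c$ such that, for all $t\le0$,}
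\be\label{main}
\big\|F_t[\Phi_t]\big\|_q\le c\sum_{j=0}^\infty2^{-j}\,\delta_R(t-j\ln2)\,.
\ee
The left hand side involves all fields, and the right hand side only small ones.

Suppose now that (E1) holds. Since $g$ is non-decreasing, \eqref{main} gives
\be\label{Lq}
\sup_x\big\|J_t(x;\Phi_t)\big\|_q\le c_q\,g(t)\,\Lambda^{d_J}
\ee
for all $t$ below some $t_*$. For $t_*<t\le0$ the martingale property gives $\|J_t(f)\|_q\le\|J_{t_*}(f)\|_q\le c\|f\|_{L^1}$. Letting $f$ shrink to a point extends \eqref{Lq} to all $t\le0$. The same bounds give uniform integrability in this limit, so $J_t(x;\Phi_t)$ is itself a martingale for each $x$.

\section{Ultraviolet properties: quantisation and triviality}

\subsection{Only polynomial directions occur}

We now prove Statement I, taking $h=0$. We first show that the jet becomes Gaussian. From \eqref{coupling}, \eqref{kernels} with $q=1$, and \eqref{Lq},
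\be
\big\|\xi_t[X_t]\big\|_2\le c\int_t^0\e^{-d_\phi(u-t)}\,g(u)\,du\ \longrightarrow\ 0\qquad(t\to-\infty)\,.
\ee
So $\xi_t[\Phi_t]$ may be replaced by $\xi_t[G_t]$. The latter is Gaussian, and its covariance tends to that of $\gamma$, because $m/\Lambda\to0$ and the momentum sums become integrals.

Fix $s>0$. Since $G$ has independent increments, the pair $(\xi_t[\Phi_t],\xi_{t-s}[\Phi_{t-s}])$ converges in law to a Gaussian pair $(\xi,\xi')$ with
\be\label{pair}
\xi'=\e^{-s\mathcal{D}}\xi+\xi''\,.
\ee
Here $\xi$ and $\xi'$ both have law $\gamma$, $\xi''$ is independent of $\xi$, and $\mathcal{D}$ is diagonal with entries $d_\phi+|\beta|$.

Put $U_t=F_t[\Phi_t]/g(t)$. By (E2) it converges in law to $W(\xi)$, and by \eqref{Lq} it is bounded in $L^2$. Fatou's lemma gives
\be\label{L2}
W\in L^2(\gamma)\,.
\ee
This already excludes the Halpern--Huang potentials, with either sign, since they grow like $\e^z$ while the Gaussian weight is $\e^{-z}$.

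For any bounded continuous $\psi$, the martingale property reads
\be
\av{U_t\,\psi(\xi_t[\Phi_t])}=\e^{sd_J}\,\frac{g(t-s)}{g(t)}\,\av{U_{t-s}\,\psi(\xi_t[\Phi_t])}\,.
\ee
Let $\rho\in[0,1]$ be any limit point of $g(t-s)/g(t)$ as $t\to-\infty$. Both integrands converge in law and are bounded in $L^2$, so their expectations converge. Hence, in $L^2(\gamma)$,
\be\label{eigen}
W=\rho\,\e^{sd_J}\,T_sW\,,\qquad(T_sW)(\xi)=\E\big[W(\xi')\,|\,\xi\big]\,.
\ee
Since $W\ne0$, this forces $\rho>0$ and determines $\rho$. The ratio $g(t-s)/g(t)$ therefore converges.

By \eqref{pair}, $T_s$ maps $:\!\exp(b\cdot\xi)\!:$ to $:\!\exp(b\cdot\e^{-s\mathcal{D}}\xi)\!:$ for every vector $b$. Expanding in $b$, it multiplies a Wick monomial of dimension $\Delta$ by $\e^{-s\Delta}$. Now $L^2(\gamma)$ is the orthogonal sum over $n$ of the finite dimensional spaces that have the Wick monomials of degree $n$ as a basis, and $T_s$ is a contraction. We may therefore compare coefficients in \eqref{eigen}. Every monomial that occurs in $W$ satisfies
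\be
\rho=\e^{-s(d_J-\Delta)}\,.
\ee
So they all have the same dimension, and $\Delta\le d_J$ because $\rho\le1$. There are finitely many such monomials since $d_\phi>0$. Finally $W$ is continuous and $\gamma$ has full support, so $W$ equals this polynomial everywhere. This proves Statement I.

\subsection{Relevant trajectories in four dimensions are free}

A polynomial tangent could still hide interactions at subleading order. We now show that under the hypotheses of Statement II it does not.

Here $d_\phi=1$ and $d_J=3$. The bound $g=O(\e^{\lambda_0t})$ excludes $\lambda=0$ in Statement I, so $\Delta<3$. The available monomials are $1$, $\varphi^a$, $:\!\varphi^a\varphi^b\!:$ and $\partial_\mu\varphi^a$. Since $W$ inherits the symmetries of the force, $W=b\,\varphi$ for a number $b\ne0$, and $\lambda=2$.

Define the running squared mass $M_t=b\,g(t)\Lambda^2$. By Statement I, $M_{t-s}/M_t\to1$ for each $s$. With the monotonicity of $g$, this implies
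\be\label{slow}
c^{-1}\Lambda^{-1/4}\le|M_t|\le c\,\Lambda^{1/4}\,,\qquad|M_{t_j}|\le2^j|M_t|\,,
\ee
the latter for all $j$ once $t$ is sufficiently negative.

Now let the background $h$ be arbitrary. By \eqref{Lq} and \eqref{slow}, $\|J_u(x;\Phi_u)\|_{16}\le c\Lambda_u^{5/4}$ uniformly in $x$. H\"older's inequality on $\T$ and \eqref{kernels} with $q=16/15$ then give
\be
\Big\|\sup_x\big|\partial^\beta\dot C_uJ_u\big|\Big\|_{16}\le c\,\Lambda_u^{|\beta|-2+1/4+5/4}=c\,\Lambda_u^{|\beta|-1/2}\,.
\ee
We integrate this in \eqref{coupling} and set $\Xi_t=\Lambda\,\cR_t(X_t)$. For $s<t\le0$ we obtain
\be\label{Xbound}
\|\Xi_t\|_{16}\le c\,,\qquad\|X_s(0)-X_t(0)\|_2\le c\,\Lambda_t^{-1/2}\,.
\ee
Thus $\Phi_t$ differs from the free process by an amount of order one in unscaled units.

We stop the martingale again, this time using $G$. Let $\tau$ be the first $j$ with $\cR_{t_j}(G_{t_j})\le R$, and let $\chi_j$ be the indicator of $\tau=j$. Eqn.~\eqref{rare} applies to the free process, so we can fix $R$ such that $P(\tau\ge j)\le c\,2^{-8j}$. Optional stopping at step $\min(\tau,n)$ leaves a remainder bounded by $c\Lambda_n^{5/4}2^{-4n}$. Letting $n\to\infty$,
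\be\label{sum}
J_0(0;h)=\sum_{j=0}^\infty\av{\chi_j\,J_{t_j}(0;\Phi_{t_j})}\,.
\ee
Define the error $e_j$ by
\be\label{split}
J_{t_j}(0;\Phi_{t_j})=J_{t_j}(0;G_{t_j})+M_{t_j}X_{t_j}(0)+e_j\,.
\ee
We treat the three terms in turn as $t\to-\infty$.

The first term contributes zero. It is bounded on $\tau=j$ by (E1), and it is odd under $G\mapsto-G$, whereas $\chi_j$ and the law of $G$ are invariant.

For the second term, the Cauchy--Schwarz inequality gives
\be
\Big|\sum_j\frac{M_{t_j}}{M_t}\av{\chi_jX_{t_j}(0)}-\av{X_t(0)}\Big|\le c\sum_j2^{-4j}\,\Big\|\frac{M_{t_j}}{M_t}X_{t_j}(0)-X_t(0)\Big\|_2\,.
\ee
By \eqref{slow} and \eqref{Xbound}, each norm on the right tends to zero and is at most $c\,2^j$. So this term contributes $M_t[\av{X_t(0)}+o(1)]$.

For the third term, suppose first that $\tau=j$ and $\Xi_{t_j}\le\Lambda_j$. Then $G_{t_j}$ and $\Phi_{t_j}$ both lie in the ball $\cR_{t_j}\le R+1$. Condition (E3) gives $|e_j|\le o(1)\,|M_{t_j}|\,\Xi_{t_j}$, uniformly in $j$. These events contribute at most $o(1)|M_t|\sum_j2^{j}2^{-4j}$. The event $\Xi_{t_j}>\Lambda_j$ has probability at most $c\Lambda_j^{-16}$ by \eqref{Xbound}. Bounding the other terms of \eqref{split} separately gives $\|\chi_je_j\|_2\le c\Lambda_j^{5/4}$. These events therefore contribute $O(\Lambda^{-6})$ in total, which is also $o(|M_t|)$.

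By the martingale property, $\av{X_t}=h-C_{t,0}J_0(\cdot\,;h)$. This tends uniformly to $h-D_0J_0(\cdot\,;h)$, because $\|D_t\|_{L^1}\to0$. Using translation invariance, we have shown that for every $h$, at every point,
\be\label{linear}
J_0(\cdot\,;h)=M_t\big[h-D_0J_0(\cdot\,;h)+o(1)\big]\,.
\ee

Choose a sequence $t\to-\infty$ along which $M_t\to M\in[-\infty,\infty]$. It does not depend on $h$. If $M$ is finite, \eqref{linear} gives $(1+MD_0)J_0=Mh$. Taking $h$ to be a Fourier mode shows that $1+MD_0(p)$ never vanishes, so $S_0$ has the form \eqref{free}. By \eqref{laplace}, the covariance of $\Phi_t$ then tends to $D_0/(1+MD_0)$, and so $1+MD_0>0$. If $M$ is infinite, \eqref{linear} gives $J_0=D_0^{-1}h$. In that case $S_0$ belongs to the family $\frac12(\Phi,D_t^{-1}\Phi)+{\rm const}(t)$, which also solves \eqref{flow}.

It remains to note that $S_0$ determines the whole trajectory. By \eqref{laplace} it fixes the law of $\Phi_s$. By \eqref{measure} and continuity it therefore fixes $S_s$ on the support of $\zeta_{s,0}$. This support is a linear space containing that of $\zeta_{s,t}$, so \eqref{flow} fixes $S_t$ on it for all $t\ge s$. As $s\to-\infty$ these spaces come to include every Fourier mode, so their union is dense.

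Thus $S_t$ is given by the same quadratic formula for all $t$. Infinite $M$ violates (E1) on constant fields, since $D_t^{-1}\ge\Lambda^2/c$. This proves Statement II.

\section{Non-polynomial trajectories without stability}

We now prove Statement III. The construction starts by writing the Kummer function as a superposition of normal ordered exponentials. The condition $\lambda>d_J$ is equivalent to $\sigma>-1$, so the integral
\be\label{I}
I(\varphi)=\int_{\mathbb{R}^N}\!d^NQ\ |Q|^{\sigma-N}\,Q\ \e^{Q\cdot\varphi-aQ^2/2}
\ee
converges. The angular average of $\e^{Q\cdot\varphi}$ is $\sum_n(Q^2\varphi^2/4)^n/[n!\,(N/2)_n]$. Integrating term by term over $|Q|$ gives, with positive constants $c$ and $c'$,
\be\label{IisM}
I(\varphi)=c\,\frac{\partial}{\partial\varphi}\sum_{n\ge1}\frac{\Gamma(n+\sigma/2)}{n!\,(N/2)_n}\,z^n=c'\,\frac{\partial w^\lambda}{\partial\varphi}\,.
\ee
An exponential of the field inserts a point charge $Q$. We therefore build the trajectory from a gas of charges. Euclidean fields sourced by Poisson charges were studied in refs.~\cite{AGW,AGY}.

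Let $\{(x_i,Q_i)\}$ be a Poisson process on $\T\times\{0<|Q|\le1\}$ with intensity $\epsilon\,|Q|^{\sigma-N}d^dx\,d^NQ$, and write $\E_\pi$ for its expectation. It may have infinitely many points, but since $\sigma>-1$ the sum $\sum_i|Q_i|$ has all exponential moments. By \eqref{kernels}, the function $K(x)=1+\int_{-\infty}^0|\dot C_u(x)|\,du$ is integrable. Put
\be
H=\sum_{i<j}|Q_i||Q_j|\,K(x_i-x_j)\,,\qquad V=\sum_j|Q_j|\,K(x_j)\,.
\ee
Then $\E_\pi V<\infty$ and $\E_\pi H=c\,\epsilon^2$. Fix $\epsilon>0$ so small that $\E_\pi H<1$. The event $H<1$ then has positive probability. Define
\be\label{gas}
\e^{-S_t[\Phi]}=\E_\pi\Big[{\bf 1}_{H<1}\exp\Big(\sum_i\big[Q_i\cdot\Phi(x_i)-\tfrac12C_{t,0}(0)\,Q_i^2\big]+\sum_{i<j}Q_i\cdot Q_j\,D_t(x_i-x_j)\Big)\Big]\,,
\ee
with the kernels in position space.

We have $|D_t|\le K$ for $t\le0$, and $|D_t|$ is bounded by a multiple of $K$ for each $t>0$. So \eqref{gas} is finite and positive for every real $t$ and every smooth $\Phi$. It is invariant under translations and $O(N)$. Averaging over $\zeta_{s,t}$ multiplies the integrand at time $s$ by
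\[
\exp\Big(\frac12\sum_{i,j}Q_i\cdot Q_j\,C_{s,t}(x_i-x_j)\Big)\,.
\]
The diagonal terms turn $C_{s,0}(0)$ into $C_{t,0}(0)$, and the others turn $D_s$ into $D_t$. Thus \emph{\eqref{gas} solves \eqref{flow} exactly.}

To compute the force we use Mecke's formula \cite{LP}. It states that the expectation of a sum over the points of a Poisson process equals the integral, against the intensity, of the expected summand with that point added to the process. Write $\{\cdot\}_{t,\Phi}$ for the normalised average over charges with the weight in \eqref{gas}. Then
\be\label{Jgas}
J_t(0;\Phi)=-\epsilon\int_{|Q|\le1}\!d^NQ\ |Q|^{\sigma-N}\,Q\ \e^{Q\cdot\Phi(0)-C_{t,0}(0)Q^2/2}\ \Theta_t(Q;\Phi)\,,
\ee
where
\be
\Theta_t(Q;\Phi)=\Big\{{\bf 1}_{H+|Q|V<1}\,\exp\sum_jQ\cdot Q_j\,D_t(x_j)\Big\}_{t,\Phi}\,.
\ee
The required continuity follows by dominated convergence and translation invariance. For $t\le0$ the exponent in $\Theta_t$ is at most $|Q|V<1$ in modulus. Hence
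\be\label{Theta}
0\le\Theta_t\le\e\,,\qquad|\Theta_t-1|\le\{B_Q\}_{t,\Phi}\,,\qquad B_Q={\bf 1}_{H+|Q|V\ge1}+2\min(1,|Q|V)\,.
\ee
Rescale $Q$ by $\Lambda^{-d_\phi}$ and use $d_J+d_\phi(\sigma+1)=\lambda$. With $a_t=\Lambda^{-2d_\phi}C_{t,0}(0)$, which tends to $a$, we get
\be\label{Fgas}
F_t[\Phi]=-\epsilon\,\e^{\lambda t}\int_{|Q|\le\Lambda^{d_\phi}}\!d^NQ\ |Q|^{\sigma-N}\,Q\ \e^{Q\cdot\varphi(0)-a_tQ^2/2}\ \Theta_t(\Lambda^{-d_\phi}Q;\Phi)\,.
\ee
Since $\Theta_t\le\e$, condition (E1) holds with $g=\e^{\lambda t}$. Indeed it needs only a bound on $\varphi(0)$, whatever the field does elsewhere.

For (E2), distribute the charges and $\Phi_t=\zeta_{t,0}$ jointly, with the integrand of \eqref{gas} as weight. The marginal law of $\Phi_t$ is $P$, and the conditional law of the charges is $\{\cdot\}_{t,\Phi_t}$. By the Gaussian average above, the marginal law of the charges is $\{\cdot\}_{0,0}$, which does not depend on $t$. Under it, $H<1$ and $V<\infty$ almost surely. So for each fixed $Q$, bounded convergence gives
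\be\label{Thetalim}
\big\langle\,|\Theta_t(\Lambda^{-d_\phi}Q;\Phi_t)-1|\,\big\rangle\le\big\{B_{\Lambda^{-d_\phi}Q}\big\}_{0,0}\ \longrightarrow\ 0\,.
\ee
Given the charges, $\Phi_t(0)$ is the free field shifted by at most $V$. Thus $\varphi(0)$ is bounded in probability. On each event $|\varphi(0)|\le R$, \eqref{Thetalim} and dominated convergence in \eqref{Fgas} show that $\e^{-\lambda t}F_t+\epsilon I(\varphi(0))\to0$ in mean. This gives (E2) with $W=-\epsilon I$.

Finally, suppose that $|\varphi|\le R$ everywhere. On $H<1$, adding one or two charges raises the pair term in \eqref{gas} by at most one. Applying Mecke's formula once and twice, and rescaling $Q$ as before, gives
\be
\{V\}_{t,\Phi}\le c\,\Lambda^{-d_\phi(\sigma+1)}\,,\qquad\{H\}_{t,\Phi}\le c\,\Lambda^{-2d_\phi(\sigma+1)}\,,
\ee
with $c$ depending on $R$ but not otherwise on $\Phi$. Since $B_Q\le H+3V$ for $|Q|\le1$, we have $\Theta_t\to1$ uniformly. Therefore $\mathcal{E}_t\to0$ uniformly on these fields. Together with \eqref{IisM}, this proves Statement III.

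In particular we may integrate the force along constant fields. The exact Wilsonian potential $u_t=S_t/(\Lambda L)^d$ then satisfies
\be
u_t(z)-u_t(0)=-c'\epsilon\,\e^{\lambda t}\big[w^\lambda(z)-w^\lambda(0)+o(1)\big]\qquad(t\to-\infty)\,,
\ee
uniformly for bounded $z$.

\section{Conclusions}\label{sec:conc}

In sec.~\ref{sec:stab} we showed that a lower bound on the Wilsonian action at one scale implies Gaussian bounds at all higher scales. From these we derived \eqref{main}, which bounds every moment of the force by its values on small fields. This estimate takes the place of the mean field evolution used in ref.~\cite{BM}.

Statement I followed: a stable trajectory can emanate from the Gaussian fixed point only along a Wick polynomial, with the eigenvalue given by power counting. It holds for the untruncated flow, for all $d\ge3$ and all $N$, without internal symmetry. It applies whatever form the action takes at large field at finite scales, provided it is stable. It covers non-polynomial potentials of either sign and any growth, including superpositions of the $w^\lambda$ and examples such as $\exp\exp\varphi^2$. It also covers non-polynomial functions of finitely many derivatives.

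Statement II passes from the tangent to the theory itself. In four dimensions, a stable trajectory with $O(N)$ and reflection symmetry that leaves along a relevant direction in the sense of (E3) is exactly free. This includes the Higgs case $N=4$. The proof uses neither reflection positivity nor correlation inequalities.

Statement III shows that stability cannot be dropped from Statement I. In four dimensions, every non-polynomial $-w^\lambda$ with $\lambda>3$ is tangent to a real, global solution of the exact flow. By Statement I these solutions are not stable at any scale. They contain the non-local constraint $H<1$, and we do not propose them as physical theories. They have the opposite sign to the perturbations studied in ref.~\cite{BM}, and so do not contradict the results proved there.

We have worked in finite volume with smooth cutoffs, and our definition of emanating includes the locality condition (E1). Trajectories with no limiting local direction are constrained only by the results of sec.~\ref{sec:stab}. Marginal directions must be polynomial by Statement I, but Statement II does not exclude them. Logarithmic asymptotic freedom of the kind considered in refs.~\cite{Kopper1,Kopper2} is therefore not decided here. Nor have we decided whether trajectories that are not stable can leave along $+w^\lambda$, or along $-w^\lambda$ when $\lambda\le d_J$.

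\appendix

\section{Large fields do not persist}\label{app}

We derive \eqref{rare} from \eqref{dom}. Since $\cR_t(h)$ is bounded for $t\le0$, it suffices to treat $\zeta_{t,0}=\Phi_t-h$, at the cost of changing $R_0$ and $c_0$. Let $\varphi_j(y)=\Lambda_j^{-d_\phi}\zeta_{t_j,0}(y/\Lambda_j)$. From \eqref{kernels} with $q=\infty$, and $d>2$,
\be\label{var}
\E\,|\partial^\beta\varphi_j(y)|^2\le c_\beta
\ee
for every $\beta$, uniformly in $y$, $j$ and $t$.

We first replace the supremum in \eqref{size} by countably many linear functionals. Let $\chi$ be smooth, supported in $(-\pi,\pi)^d$, and equal to one near the cube $[-\frac12,\frac12]^d$. For $\nu,l\in\mathbb{Z}^d$ put
\be
\alpha_{\nu,l}(\varphi)=\int d^dy\ \e^{-il\cdot y}\,(1-\partial^2)^{r+d}\big[\chi(y)\,\varphi(\nu+y)\big]\,.
\ee
The Fourier series of $\chi(y)\varphi(\nu+y)$ shows that, for $y$ in the cube and $|\beta|\le r$,
\be
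|\partial^\beta\varphi(\nu+y)|\le c\sum_l(1+l^2)^{-d}\,|\alpha_{\nu,l}(\varphi)|\,.
\ee
Let $\ell_i$ run over the real and imaginary parts of the components of all the $\alpha_{\nu,l}$, taken with both signs. Give $\ell_i$ the weight $\omega_i=\ln(\e+|\nu|+|l|)\ge1$. We have
\[
\sum_l(1+l^2)^{-d}\sqrt{\ln(\e+|\nu|+|l|)}\le c\sqrt{\ln(\e+|\nu|)}\,.
\]
Hence there is $c_1>0$ such that
\be\label{witness}
\cR_{t_j}(\zeta_{t_j,0})>R\quad\Longrightarrow\quad\ell_i(\varphi_j)>c_1R\sqrt{\omega_i}\quad\hbox{for some }i\,.
\ee

Each $\ell_i$ integrates finitely many derivatives of the field against uniformly bounded functions over a region of fixed size. By \eqref{var}, the $\ell_i(\varphi_j)$ have uniformly bounded free variance. For $j'\ge j$, the field $\varphi_{j'}(y)$ equals $2^{-d_\phi(j'-j)}\varphi_j(2^{-(j'-j)}y)$ plus a field independent of $\varphi_j$. So \eqref{var} and the Cauchy--Schwarz inequality give
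\be\label{orth}
\big|\E\,\ell_i(\varphi_j)\,\ell_{i'}(\varphi_{j'})\big|\le c\,2^{-d_\phi|j-j'|}\,,
\ee
uniformly in $i$ and $i'$.

Fix a sequence $i_0,\dots,i_{n-1}$ and set
\be
Y=\sum_{j<n}\sqrt{\omega_{i_j}}\ \ell_{i_j}(\varphi_j)\,,\qquad\Omega=\sum_{j<n}\omega_{i_j}\,.
\ee
By \eqref{orth}, $\E Y^2\le c_2\Omega$, with $c_2$ independent of $n$. If the right hand side of \eqref{witness} holds with $i=i_j$ for every $j<n$, then $Y>c_1R\Omega$. Applying \eqref{dom} to $\theta Y$ with $\theta=c_1R/(\kappa c_2)$, Markov's inequality gives
\be
P(Y>c_1R\Omega)\le A\,\e^{-c_3R^2\Omega}\,,\qquad c_3=\frac{c_1^2}{2\kappa c_2}\,.
\ee
Summing over all sequences bounds the probability in \eqref{rare} by $A\big(\sum_i\e^{-c_3R^2\omega_i}\big)^n$. For sufficiently large $R$ we have $\sum_i\e^{-c_3R^2\omega_i/2}\le1$. Since $\omega_i\ge1$, the bound is then at most $A\,\e^{-c_3R^2n/2}$, which is \eqref{rare}.

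\end{document}
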